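\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sub}{\mathsf{Sub}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sq}[3]{#1\,;\,#2\vdash #3}
\newcommand{\rn}[1]{\textup{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that Ticket Entailment is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the decidability of the implicational logic $T_\to$
of Ticket Entailment, a theorem due to Padovani and, independently, to
Bimb\'o and Dunn. The difficulty of this logic lies in the order it imposes on
hypotheses. We show that this order can be reduced to the choice of one
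distinguished formula in a multiset, after which Kripke's argument for
relevant implication applies. The proof uses neither normalisation nor cut
elimination, and its only external ingredients are the lemmas of Dickson and
K\"onig. Combined with a result of Schmitz, it also places $T_\to$ in doubly
exponential time.
\end{abstract}

\noindent
Ticket Entailment is one of the relevance logics studied in \cite{AB75}. Its
implicational fragment $T_\to$ has modus ponens as its only rule, and its
axioms are all the instances of the following schemes:
\begin{itemize}
\item $\mathsf B$ : $(\chi\to\psi)\to((\omega\to\chi)\to(\omega\to\psi))$
\item $\mathsf B'$ : $(\omega\to\chi)\to((\chi\to\psi)\to(\omega\to\psi))$
\item $\mathsf I$ : $\chi\to\chi$
\item $\mathsf W$ : $(\chi\to(\chi\to\psi))\to(\chi\to\psi)$
\end{itemize}
Each scheme is named after the combinator that it types, and modus ponens is
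the typing rule for application. Thus the theorems of $T_\to$ are exactly the
types inhabited in the basis $\mathsf{BB'IW}$.

The neighbouring logic $R_\to$ of relevant implication was shown to be
decidable in \cite{Kripke59}. Hypotheses in $R_\to$ may be permuted, so they
form a multiset, and Dickson's Lemma guarantees that a search for an
irredundant proof terminates. In $T_\to$ they may not be permuted freely, and
the decision problem stayed open for about fifty years.

Two solutions were eventually found. The proof of \cite{Padovani13} builds on
the hereditarily right-maximal $\lambda$-terms used in \cite{BDFS04} to decide
a fragment. It records the ordering constraints of a normal term in a labelled
partial tree, compresses these trees in two directions, and obtains
termination from Higman's Theorem and Melli\`es' axiomatic form of Kruskal's
Theorem. The proof of \cite{BD13} reduces the problem to that of $R_\to$. It
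transforms proofs between several calculi with a truth constant, whose theory
is developed in \cite{BD12}.

Our proof rests on one observation. The order on hypotheses is consulted only
through the \emph{latest} hypothesis on which a formula depends, so the parts
of a proof that depend only on earlier ones can be treated as an unordered
collection of black boxes. This leads to a small calculus whose antecedents
are multisets with at most one distinguished formula. No trees or words of
formulas have to be compared, and no proof has to be normalised.

\subsection*{Summary}

In Section~\ref{sec:labels} we characterise the provability of a formula by
three closure conditions on its subformulas, labelled with sets of integers.
The labels are the subscripts of Anderson and Belnap's natural deduction system
for $T_\to$, and the argument uses the semantics of \cite{Urquhart72}. This
material is essentially known; we prove what we need.

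In Section~\ref{sec:heads} we introduce the calculus and use it to get rid of
the labels. This is the new step, and Lemma~\ref{lem:key} is the key lemma.

In Section~\ref{sec:finite} we apply Kripke's argument to compute a bound on
the height of derivations. The theorem follows in Section~\ref{sec:main},
together with the complexity bound.

\section*{Preliminaries}

Formulas are built from atoms with $\to$. By \emph{theorem} we mean theorem of
$T_\to$. Throughout the paper $\phi$ is the formula whose provability is to be
decided, and $\sub(\phi)$ is the set of its subformulas. All multisets are
finite. We write $\eps$ for the empty multiset and $\Gamma,\Delta$ for the sum
of $\Gamma$ and $\Delta$, and we identify a formula with the corresponding
one-element multiset. Two classical facts will be used:
\begin{enumerate}
\item (Dickson's Lemma \cite{Dickson13}) For every infinite sequence
$v_1,v_2,\dots$ in $\nat^d$, there are $i<j$ such that $v_i\leq v_j$ in each
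coordinate.
\item (K\"onig's Lemma) A finitely branching tree with no infinite branch is
finite.
\end{enumerate}

\section{From $\mathsf{BB'IW}$ to labellings}\label{sec:labels}

We begin by replacing the axioms of $T_\to$ with conditions that mention only
subformulas of $\phi$. Hypotheses are numbered, and $X:\psi$ may be read as
``$\psi$ follows from the hypotheses numbered in $X$, all of which are used''.

\subsection{Labellings}

\begin{definition}
A \emph{label} is a finite set of positive integers. We put
$\max\emptyset=0$, and we write $X\leq Y$ when $\max X\leq\max Y$. We fix a
function $\Omega$ from the positive integers to $\sub(\phi)$ that takes each
value in $\sub(\phi)$ infinitely often.
\end{definition}

\begin{definition}
A \emph{labelling} is a relation $X:\psi$ between labels and elements of
$\sub(\phi)$ such that:
\begin{itemize}
\item \rn{Hyp} $\{x\}:\Omega(x)$ for every $x>0$;
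\item \rn{App} if $X:\chi\to\psi$, $Y:\chi$ and $X\leq Y$, then
$X\cup Y:\psi$;
\item \rn{Abs} if $\chi\to\psi\in\sub(\phi)$, $x>\max X$, $\Omega(x)=\chi$ and
$X\cup\{x\}:\psi$, then $X:\chi\to\psi$.
\end{itemize}
\end{definition}

\subsection{Labellings and provability}

\begin{lemma}\label{lem:forcing}
If $\phi$ is a theorem, then $\emptyset:\phi$ in every labelling.
\end{lemma}

\begin{proof}
Given a labelling, define a relation $\Vdash$ between labels and arbitrary
formulas:
\begin{itemize}
\item for an atom $p$, $X\Vdash p$ if and only if $p\in\sub(\phi)$ and $X:p$;
\item $X\Vdash\chi\to\psi$ if and only if $X\cup Y\Vdash\psi$ for all $Y$ such
that $X\leq Y$ and $Y\Vdash\chi$.
\end{itemize}

(1) We show that $\emptyset\Vdash\theta$ for every theorem $\theta$. This
property is preserved by modus ponens, and it is clear for $\mathsf I$. For
$\mathsf B$ and $\mathsf B'$, suppose $X\Vdash\chi\to\psi$,
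$Y\Vdash\omega\to\chi$, $Z\Vdash\omega$ and $X\cup Y\leq Z$. Then
$Y\cup Z\Vdash\chi$ and $X\leq Y\cup Z$, hence $X\cup Y\cup Z\Vdash\psi$. As
$X$ and $Y$ have not been compared, this settles both schemes. For
$\mathsf W$, suppose $X\Vdash\chi\to(\chi\to\psi)$, $Y\Vdash\chi$ and
$X\leq Y$. Then $X\cup Y\Vdash\chi\to\psi$ and $X\cup Y\leq Y$, hence
$X\cup Y\Vdash\psi$.

(2) We show by induction on $\theta\in\sub(\phi)$ that $X\Vdash\theta$ if and
only if $X:\theta$. For atoms this is the definition. Let
$\theta=\chi\to\psi$. If $X:\theta$, then $X\Vdash\theta$ by \rn{App} and the
induction hypothesis. Conversely, suppose $X\Vdash\theta$ and choose
$x>\max X$ with $\Omega(x)=\chi$. By \rn{Hyp} and the induction hypothesis
$\{x\}\Vdash\chi$, so $X\cup\{x\}\Vdash\psi$, so $X\cup\{x\}:\psi$. By
\rn{Abs} we have $X:\theta$.

The lemma follows from (1) and (2).
\end{proof}

The next lemma is the deduction theorem for $T_\to$, also known as bracket
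abstraction for $\mathsf{BB'IW}$ \cite{AB75,THB94}.

\begin{lemma}\label{lem:deduction}
There is a labelling in which $\emptyset:\psi$ holds only if $\psi$ is a
theorem.
\end{lemma}

\begin{proof}
Let $\rhd$ be the least relation between labels and arbitrary formulas that
satisfies \rn{Hyp} and \rn{App}, and such that $\emptyset\rhd\theta$ for every
axiom $\theta$. A derivation of $\emptyset\rhd\psi$ contains only empty
labels, so it is a proof of $\psi$ in $T_\to$. It suffices to show that $\rhd$
satisfies \rn{Abs}, for its restriction to $\sub(\phi)$ is then the required
labelling. Note that $\emptyset\leq X$ for all $X$, so an axiom can always be
the first premise of \rn{App}.

(1) If $X\rhd\omega\to\chi$ and $Y\rhd\chi\to\psi$, then
$X\cup Y\rhd\omega\to\psi$. Indeed, apply \rn{App} twice, starting from
$\mathsf B'$ if $X\leq Y$ and from $\mathsf B$ otherwise.

(2) Suppose $Z\rhd\psi$ and $x=\max Z>0$. Put $\omega=\Omega(x)$, and write
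$X^-$ for $X\setminus\{x\}$. We prove $Z^-\rhd\omega\to\psi$ by induction on
the derivation of $Z\rhd\psi$. If the last step is \rn{Hyp}, use $\mathsf I$.
Otherwise $Z=X\cup Y$ with $X\rhd\chi\to\psi$, $Y\rhd\chi$ and $X\leq Y$. Then
$x=\max Y$, so $Y^-\rhd\omega\to\chi$ by the induction hypothesis. If
$x\notin X$, we conclude by (1). If $x\in X$, we have
\[
X^-\rhd\omega\to(\chi\to\psi)
\qquad\mbox{and}\qquad
Y^-\rhd(\chi\to\psi)\to(\omega\to\psi),
\]
by the induction hypothesis and by $\mathsf B'$ respectively. Now (1) gives
$Z^-\rhd\omega\to(\omega\to\psi)$, and $\mathsf W$ gives
$Z^-\rhd\omega\to\psi$.
\end{proof}

\section{Heads and side formulas}\label{sec:heads}

A label stands for a word of hypotheses, and Kripke's argument does not work
for words: for distinct $\chi$ and $\psi$, none of the words $(\chi\psi)^n$
can be obtained from another by merging equal neighbours. The purpose of this
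section is to replace words with multisets.

The idea is as follows. Take a derivation of $X:\psi$ by \rn{Hyp}, \rn{App}
and \rn{Abs}, and let $x=\max X$. Cut off the maximal subderivations whose
labels lie entirely below $x$. In what remains, these subderivations are never
compared with one another, because the second premise of each remaining
\rn{App} depends on $x$ or on a later hypothesis. We therefore retain only the
multiset of their conclusions, the \emph{side formulas}, together with the
formula $\Omega(x)$, the \emph{head}. The order inside a subderivation is
dealt with when its own latest hypothesis becomes the head.

The pieces that we cut off are close to the stable parts of \cite{Padovani13},
but we keep none of their structure. The notation for the head is borrowed
from the ``stoup'' of \cite{Girard91}.

\subsection{Sequents}

\begin{definition}\label{def:calculus}
A \emph{sequent} is an expression $\sq{\Gamma}{H}{\psi}$, where
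$\psi\in\sub(\phi)$, $\Gamma$ and $H$ are multisets over $\sub(\phi)$, and $H$
has at most one element. We call $H$ its \emph{head} and the elements of
$\Gamma$ its \emph{side formulas}. The \emph{derivable} sequents are generated
by the axioms
\[
\sq{\eps}{\chi}{\chi}\quad\rn{Id}
\qquad\qquad
\sq{\chi\to\psi}{\chi}{\psi}\quad\rn{Mp}
\]
and the rules
\[
\frac{\sq{\Gamma,H}{\chi}{\psi}}{\sq{\Gamma}{H}{\chi\to\psi}}\ \rn{Right}
\qquad\qquad
\frac{\sq{\Gamma,\chi,\chi}{H}{\psi}}{\sq{\Gamma,\chi}{H}{\psi}}\ \rn{Contr}
\]
\[
\frac{\sq{\Gamma}{\chi}{\psi}\qquad\sq{\Delta}{H}{\chi}}
     {\sq{\Gamma,\Delta}{H}{\psi}}\ \rn{Head}
\qquad
\frac{\sq{\Gamma,\chi}{H}{\psi}\qquad\sq{\Delta}{H}{\chi}}
     {\sq{\Gamma,\Delta}{H}{\psi}}\ \rn{Side}
\]
We write $S_\phi$ for the sequent $\sq{\eps}{\eps}{\phi}$.
\end{definition}

The last two rules are cuts. There is no need to eliminate them, since by
definition a sequent contains only subformulas of $\phi$. Note that the two
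premises of \rn{Side} must have the same head.

For instance, let $\phi=(p\to(q\to r))\to((p\to q)\to(p\to r))$. From three
instances of \rn{Mp} we obtain
\[
\frac{\dfrac{\sq{q\to r}{q}{r}\qquad\sq{p\to q}{p}{q}}
            {\sq{p\to q,\ q\to r}{p}{r}}\ \rn{Head}
      \qquad\sq{p\to(q\to r)}{p}{q\to r}}
     {\sq{p\to(q\to r),\ p\to q}{p}{r}}\ \rn{Side}
\]
and three applications of \rn{Right} lead to $S_\phi$.

\subsection{Sequents hold in every labelling}

We extend any relation $X:\psi$ to multisets. If $\Gamma$ consists of
$\chi_1,\dots,\chi_k$, then $X:\Gamma$ means that $X=X_1\cup\dots\cup X_k$ for
some labels with $X_i:\chi_i$ for each $i$. The $X_i$ may overlap. In
particular, $X:\eps$ means $X=\emptyset$.

\begin{lemma}\label{lem:sound}
Suppose $\sq{\Gamma}{H}{\psi}$ is derivable. In every labelling, if
$X:\Gamma$, $Y:H$ and $X\leq Y$, then $X\cup Y:\psi$.
\end{lemma}

\begin{proof}
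By induction on the derivation, with the notations of
Definition~\ref{def:calculus}. The case of \rn{Id} is trivial and the case of
\rn{Mp} is \rn{App}. For \rn{Contr}, give both copies of $\chi$ the same
label.

For \rn{Right}, choose $x>\max(X\cup Y)$ with $\Omega(x)=\chi$. We have
$X\cup Y:\Gamma,H$ and $\{x\}:\chi$, so the premise gives
$X\cup Y\cup\{x\}:\psi$. By \rn{Abs} we have $X\cup Y:\chi\to\psi$.

For the two cuts, write $X=X_1\cup X_2$ with $X_1:\Gamma$ and $X_2:\Delta$.
Put $Z=X_2\cup Y$. Since $X_2\leq Y$, the second premise gives $Z:\chi$. In
the case of \rn{Head} we have $X_1\leq Z$, so the first premise gives
$X_1\cup Z:\psi$. In the case of \rn{Side} we have $X_1\cup Z:\Gamma,\chi$ and
$X_1\cup Z\leq Y$, so the first premise gives $X_1\cup Z\cup Y:\psi$. In both
cases the label obtained is $X\cup Y$.
\end{proof}

\subsection{A labelling made of sequents}

\begin{lemma}\label{lem:key}
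There is a labelling in which $\emptyset:\psi$ holds if and only if
$\sq{\eps}{\eps}{\psi}$ is derivable.
\end{lemma}

\begin{proof}
Let $H_0=\eps$, and let $H_x=\Omega(x)$ for $x>0$. We define $X:\psi$ by
induction on $x=\max X$. It holds if and only if it has a \emph{witness}, that
is, a derivable sequent $\sq{\chi_1,\dots,\chi_k}{H_x}{\psi}$ with $k\geq0$,
together with labels $X_1,\dots,X_k$ such that
\[
\max X_i<x\ \mbox{ and }\ X_i:\chi_i\ \mbox{ for each $i$},
\qquad X_1\cup\dots\cup X_k=X\setminus\{x\}.
\]
When $X=\emptyset$ these conditions force $k=0$, which gives the stated
equivalence. It remains to prove that this relation is a labelling.

(1) We first establish the following property:
\begin{center}
if $\sq{\Gamma}{\chi}{\psi}$ is derivable, $X:\Gamma$, $Y:\chi$ and $X\leq Y$,
then $X\cup Y:\psi$.
\end{center}
Let $y=\max Y=\max(X\cup Y)$, which may be $0$. Let $\Gamma$ consist of
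$\chi_1,\dots,\chi_k$, with $X_i:\chi_i$ and $X=X_1\cup\dots\cup X_k$. Take a
witness of $Y:\chi$, with sequent $\sq{\Delta}{H_y}{\chi}$. By \rn{Head} we
derive
\[
\sq{\chi_1,\dots,\chi_k,\Delta}{H_y}{\psi}.
\]
For each $i$ such that $\max X_i=y$, take a witness of $X_i:\chi_i$. Its
sequent is of the form $\sq{\Delta_i}{H_y}{\chi_i}$, with the same head, so
\rn{Side} allows us to replace $\chi_i$ with $\Delta_i$. In the sequent
finally obtained, let each remaining $\chi_i$ keep its label $X_i$, and let
the elements of $\Delta$ and of the $\Delta_i$ keep the labels they have in
their witnesses. Each of these labels has a maximum smaller than $y$, and
their union is $(X\cup Y)\setminus\{y\}$. This is a witness of
$X\cup Y:\psi$.

(2) Condition \rn{Hyp} is witnessed by \rn{Id}. Condition \rn{App} is (1)
applied to \rn{Mp}.

(3) For \rn{Abs}, suppose $\chi\to\psi\in\sub(\phi)$, $x>\max X$,
$\Omega(x)=\chi$ and $X\cup\{x\}:\psi$. A witness provides a derivable sequent
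$\sq{\chi_1,\dots,\chi_k}{\chi}{\psi}$ and labels such that $X_i:\chi_i$ and
$X=X_1\cup\dots\cup X_k$. If $k=0$, then $X=\emptyset$, and \rn{Right} yields
$\sq{\eps}{\eps}{\chi\to\psi}$, hence $X:\chi\to\psi$. Otherwise, renumber the
side formulas so that $X_i\leq X_k$ for all $i$. By \rn{Right} we derive
\[
\sq{\chi_1,\dots,\chi_{k-1}}{\chi_k}{\chi\to\psi}.
\]
Applying (1) to this sequent and to the labels $X_1\cup\dots\cup X_{k-1}$ and
$X_k$, we get $X:\chi\to\psi$.
\end{proof}

\section{Finiteness of the search for a derivation}\label{sec:finite}

The proof of Lemma~\ref{lem:key} made no use of \rn{Contr}. We included this
rule because it lets us bound the height of derivations, by the argument of
\cite{Kripke59}. As in \cite{Urquhart99}, we put that argument in terms of bad
sequences of controlled growth.

\subsection{Ranks}

We call $S$ a \emph{contraction} of $S'$, and write $S\preceq S'$, if $S$ is
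obtained from $S'$ by zero or more applications of \rn{Contr}. Equivalently,
the two sequents have the same head, the same right-hand side and the same
\emph{set} of side formulas, and no side formula has a greater multiplicity in
$S$ than in $S'$. We write $|S|$ for the greatest multiplicity of a side
formula of $S$, with $|S|=0$ if there is none.

\begin{definition}
Let $\D_0$ be the set of all instances of \rn{Id} and \rn{Mp}. Let $\D_{n+1}$
consist of $\D_n$ and of all contractions of conclusions of instances of
\rn{Right}, \rn{Head} or \rn{Side} whose premises are in $\D_n$.
\end{definition}

By induction, each $\D_n$ is finite, computable from $\phi$ and $n$, and
closed under contraction. The union of these sets is the set of derivable
sequents. The \emph{rank} of a derivable sequent is the least $n$ such that it
belongs to $\D_n$.

\begin{lemma}\label{lem:step}
Let $m\geq1$. If $S$ is of rank $n+1$ and $|S|\leq m$, then there is a sequent
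$S'$ of rank $n$ such that $|S'|\leq m+1$.
\end{lemma}

\begin{proof}
The sequent $S$ is a contraction of the conclusion of an instance of
\rn{Right}, \rn{Head} or \rn{Side} with premises in $\D_n$. In the multisets
$\Gamma$ and $\Delta$ of this instance (only $\Gamma$ for \rn{Right}), lower
to $m$ every multiplicity greater than $m$. We obtain an instance of the same
rule. Its premises are contractions of the former ones, so they are in $\D_n$,
and each such premise $S'$ satisfies $|S'|\leq m+1$. In its conclusion, each
multiplicity is either unchanged or still at least $m$, so $S$ is still a
contraction of this conclusion. As $S\notin\D_n$, one of the new premises is
of rank exactly $n$.
\end{proof}

\subsection{Bad sequences}

\begin{definition}
A sequence $S_1,S_2,\dots$ of sequents, finite or infinite, is \emph{bad} if
$|S_i|\leq i$ for all $i$ and there are no $i<j$ such that $S_i\preceq S_j$.
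\end{definition}

\begin{lemma}\label{lem:bad}
Bad sequences have a finite maximal length $N$, which is computable from
$\phi$.
\end{lemma}

\begin{proof}
There are finitely many choices for the head, the right-hand side and the set
of side formulas of a sequent. Any infinite sequence of sequents thus has an
infinite subsequence on which all three are constant. By Dickson's Lemma,
applied to the vectors of multiplicities, this subsequence contains
$S_i\preceq S_j$ with $i<j$. Hence no bad sequence is infinite.

The finite bad sequences form a tree under the prefix ordering, and the
condition $|S_i|\leq i$ makes this tree finitely branching. By K\"onig's Lemma
it is finite. To compute $N$, list the bad sequences of length $1,2,\dots$
until a length is reached for which there is none.
\end{proof}

\begin{lemma}\label{lem:bound}
If $S_\phi$ is derivable, then $S_\phi\in\D_N$.
\end{lemma}

\begin{proof}
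Let $n$ be the rank of $S_\phi$. Starting from $S_1=S_\phi$,
Lemma~\ref{lem:step} yields sequents $S_1,\dots,S_{n+1}$ such that $S_i$ is of
rank $n+1-i$ and $|S_i|\leq i$. A contraction of a derivable sequent never has
a greater rank than this sequent, so $S_i\preceq S_j$ is impossible for $i<j$.
The sequence is therefore bad, and $n<N$.
\end{proof}

\section{From the sequents back to the theorems}\label{sec:main}

\begin{theorem}
Provability in $T_\to$, or equivalently type inhabitation in the basis
$\mathsf{BB'IW}$, is decidable.
\end{theorem}

\begin{proof}
Each statement below is equivalent to the one before it:
\begin{itemize}
\item $\phi$ is a theorem of $T_\to$;
\item $\emptyset:\phi$ holds in every labelling (Lemmas~\ref{lem:forcing}
and~\ref{lem:deduction});
\item $S_\phi$ is derivable (Lemmas~\ref{lem:sound} and~\ref{lem:key});
\item $S_\phi\in\D_N$ (Lemma~\ref{lem:bound}).
\end{itemize}
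By Lemma~\ref{lem:bad} we can compute $N$ from $\phi$. We then compute the
finite set $\D_N$ and test whether it contains $S_\phi$.
\end{proof}

The complexity of the problem is left open in \cite{Padovani13}. Our calculus
provides an upper bound if Section~\ref{sec:finite} is replaced with a result
on \emph{expansive branching vector addition systems}. Such a system has a
finite set $Q$ of states and a dimension $d$. Its rules act on pairs
$(q,v)\in Q\times\nat^d$. Each of them fixes its states and, where relevant, a
unit vector $e_i$, and has one of the forms
\[
\mbox{(a)}\ \frac{(q_1,v+e_i)}{(q,v)}
\qquad\quad
\mbox{(b)}\ \frac{(q_1,v)}{(q,v+e_i)}
\qquad\quad
\mbox{(c)}\ \frac{(q_1,v_1)\qquad(q_2,v_2)}{(q,v_1+v_2)}.
\]
In addition, $(q,v+e_i)$ may always be inferred from $(q,v+2e_i)$. It is
proved in \cite[Section~4]{Schmitz16} that one can decide in doubly
exponential time, given a system and two states $q_r$ and $q_\ell$, whether
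$(q_r,0)$ has a derivation all of whose leaves are $(q_\ell,0)$.

\begin{corollary}
Provability in $T_\to$ is decidable in doubly exponential time.
\end{corollary}

\begin{proof}
View multisets over $\sub(\phi)$ as vectors. Take a state $q_\ell$ that occurs
in the conclusion of no rule, and states $[H,\psi]$ and $[H,\psi,\chi]$. The
pair $([H,\psi],\Gamma)$ stands for $\sq{\Gamma}{H}{\psi}$. The pair
$([H,\psi,\chi],\Gamma)$ stands for $\sq{\Gamma,\chi}{H}{\psi}$, and a rule of
form (a) leads from $[H,\psi]$ to $[H,\psi,\chi]$. Then \rn{Head} and
\rn{Side} are of form (c), \rn{Right} with $H\neq\eps$ is of form (a), and
\rn{Mp} is of form (b) with premise state $q_\ell$. The axiom \rn{Id} and the
rule \rn{Right} with $H=\eps$ are put in form (c) by adding premises with
state $q_\ell$. The additional inference is \rn{Contr}. This system is
computable from $\phi$ in polynomial time, and $([\eps,\phi],0)$ has a
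derivation with leaves $(q_\ell,0)$ if and only if $S_\phi$ is derivable.
\end{proof}

\end{document}
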